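# Self-oscillations of magnetization in magnetically ordered spin crossover systems: exact threshold and stable limit cycles at arbitrarily weak illumination

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dissipative structure lasts only as long as free energy is supplied to it. A recent numerical study nevertheless predicted self-oscillations of magnetization in spin crossover antiferromagnets with no such supply. This paper determines when the oscillations occur, using mean-field kinetics and the heat balance that follows from the Hamiltonian. Without radiation they are impossible. Under radiation, an ordered stationary state loses stability through a Hopf bifurcation if and only if an explicit thermodynamic double inequality holds. This criterion covers any spin, treats the elastic and exchange interactions together, and does not contain the relaxation rates. Near an adiabatic tricritical point, exchange alone is proved to produce a stable limit cycle of the magnetization for any kinetics obeying detailed balance. The threshold is found in closed form. It vanishes together with the latent heat, so arbitrarily weak illumination can be sufficient.

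## I. Introduction

In a spin crossover (SC) compound, temperature, pressure or light switches the transition metal ions between a low-spin (LS) and a high-spin (HS) state [1]. The two states absorb light differently, so an illuminated sample heats at a rate that depends on its own state. This photothermal feedback produces instabilities [2]. In elastically bistable molecular crystals it also produces self-oscillations of the HS population, which were predicted in a model without latent heat [3] and later observed [4]. Related oscillations have been studied in strongly correlated SC systems [5]. De Martino [6] described the general mechanism: negative feedback between the control and order parameters turns phase coexistence into the limit cycle of a Liénard equation. Orlov *et al.* [7] recently took up the magnetically ordered case. For one set of parameters they found numerically a limit cycle of the magnetization caused by exchange alone, and concluded that it needs no external source of energy.

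This paper corrects that conclusion and replaces the numerical example by exact results for the same Hamiltonian. We show that the cycle of Ref. [7] violates the Clausius inequality. We then derive a necessary and sufficient condition for an oscillatory loss of stability under radiation, Eq. (27), and prove the existence of stable self-oscillations of magnetization, Eq. (34). For every spin and lattice heat capacity, any nonzero absorption contrast supports them at a suitable crystal field and degeneracy. Zero illumination is thus impossible, but there is no positive lower bound on the illumination required.

## II. Effective Hamiltonian and kinetic equations

Each ion is either in a nonmagnetic LS state or in an HS state with spin $S$ and orbital (including vibronic) degeneracy $g_\tau$. We write $g_S=2S+1$ and $g=g_\tau g_S$, and set $k_B=1$. The effective Hamiltonian is [7]

$$
\hat H=\Delta_S\sum_i\hat\tau_i^z-\frac{J_\tau}{2}\sum_{\langle i,j\rangle}\hat\tau_i^z\hat\tau_j^z+\frac{J_S}{2}\sum_{\langle i,j\rangle}\hat n_i\hat n_j\,\hat{\mathbf S}_i\cdot\hat{\mathbf S}_j ,\tag{1}
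$$

where $\hat n_i=\hat\tau_i^z+\frac12$ projects on the HS state and $\Delta_S$ is the spin gap.

Consider a uniform sample whose two sublattices are mirror images of each other. We use the mean-field approximation and absorb the coordination number into $J_\tau\ge0$ and $J_S>0$. The state is given by the lattice temperature $T$ and the probabilities $p_l$ of the levels $l=LS,-S,\dots,S$. The HS population is $n=\sum_sp_s$ and the sublattice magnetization is $M=\sum_s sp_s$. With a constant lattice heat capacity $C>0$, the energy and entropy per ion are

$$
\begin{aligned}
\mathcal E&=CT+\Delta_Sn-\tfrac12J_\tau(n-\tfrac12)^2-\tfrac12J_SM^2,\\
\mathcal S&=C\ln T+n\ln g_\tau-\sum_lp_l\ln p_l .
\end{aligned}\tag{2}
$$

Put $h=J_SM/T$ and $\Lambda=[\Delta_S-J_\tau(n-\frac12)]/T$. The single-ion energies $\partial\mathcal E/\partial p_l$ define the Boltzmann distribution

$$
\pi_{LS}=1-\mathcal N,\qquad \pi_s=\frac{\mathcal Ne^{hs}}{\theta},\qquad \mathcal N=\frac{g_\tau\theta}{e^{\Lambda}+g_\tau\theta},\qquad \theta=\sum_{s=-S}^{S}e^{hs}.\tag{3}
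$$

The function $\mu(h)=d\ln\theta/dh=SB_S(Sh)$, where $B_S$ is the Brillouin function, is increasing and strictly concave for $h>0$.

A general master equation obeying detailed balance is

$$
\dot p_l=\sum_{l'}w_{ll'}(\pi_lp_{l'}-\pi_{l'}p_l).\tag{4}
$$

The coefficients $w_{ll'}=w_{l'l}\ge0$ are smooth functions of the state and invariant under spin reversal. The positive ones connect all levels.

The sample exchanges heat with a thermostat at $T_R>0$, with coupling $\alpha>0$, and absorbs radiation of reduced intensity $I$. If $\rho$ is the ratio of the HS and LS absorption coefficients, the first law reads

$$
\dot{\mathcal E}=C\{-\alpha(T-T_R)+I[1+(\rho-1)n]\}=\alpha C\,(T_L+\Theta n-T),\tag{5}
$$

$$
T_L=T_R+I/\alpha,\qquad \Theta=(\rho-1)I/\alpha.\tag{6}
$$

We call $\Theta$ the contrast. It is the difference between the stationary temperatures of a pure HS and a pure LS sample. We use $T_L$ and $\Theta$ as control parameters in place of $T_R$ and $I$. The thermostat and radiation terms are those of Ref. [7], but the latent heat is now fixed by Eq. (2).

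Equations (2)–(4) give the second law, $\dot{\mathcal S}=\dot{\mathcal E}/T+\Sigma$, with

$$
\Sigma=\frac12\sum_{l,l'}w_{ll'}(\pi_lp_{l'}-\pi_{l'}p_l)\ln\frac{\pi_lp_{l'}}{\pi_{l'}p_l}\ge0 .\tag{7}
$$

Equality holds only for $p=\pi$.

The Glauber rates [8] adopted in Ref. [7] correspond to $w_{ll'}=\nu$ for all pairs of levels. To allow faster spin–lattice relaxation, we add $\gamma/\mathcal N$ for pairs of HS levels. Here $\nu>0$ and $\gamma\ge0$ may depend on $n$, $M$ and $T$. For this two-rate kinetics, Eq. (4) closes exactly on $n$ and $m=M/n$:

$$
\dot n=\nu(\mathcal N-n),\qquad \dot m=\left(\gamma+\nu\mathcal N/n\right)[\mu(h)-m].\tag{8}
$$

## III. Stationary states in the mean-field approximation

In a stationary state $\Sigma=0$, so that

$$
M=n\mu(h),\qquad \Lambda=\ln\frac{g_\tau\theta(1-n)}{n},\qquad T=T_L+\Theta n.\tag{9}
$$

For $J_\tau=0$ the first two relations give the equilibrium curves in Fig. 10 of Ref. [7]. (The exchange field there carries an extra factor $n$, which is set to unity for those curves.)

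For an ordered state, $h>0$, define

$$B=\frac h\mu\frac{d\mu}{dh}\in(0,1),\qquad \psi=\frac{h\mu}{1-B},\qquad D=(1-n)\Lambda .$$

Let $f(n,T)$ be the free energy with the spins equilibrated at fixed $n$. Then $\partial_nf=T\Lambda-T\ln[g_\tau\theta(1-n)/n]$, and the first of Eqs. (9) gives $d\ln\theta=\psi\,d\ln(n/T)$. Hence

$$
\begin{aligned}
k&\equiv-\partial_n^2f=J_\tau+\frac Tn\Big(\psi-\frac1{1-n}\Big),\\
L&\equiv-T\partial_n\partial_Tf=T(\Lambda-\psi),\\
C_n&\equiv-T\partial_T^2f=C+nB\psi .
\end{aligned}\tag{10}
$$

Here $L$ is the latent heat per converted ion and $C_n$ is the heat capacity at fixed $n$. Along an equilibrium branch, $k\,dn=-L\,dT/T$ and $d\mathcal E=C_n\,dT+L\,dn$. The isothermal spinodal is therefore $k=0$, and the adiabatic one is $k=L^2/(TC_n)$.

In the rest of this section $J_\tau=0$. We parametrize the ordered branch at fixed $\Delta_S$ by $u=\ln(\theta/g_S)$, and a prime denotes $d/du$. With $s_2=S(S+1)/3$ and $\phi(u)=\ln(s_2h/\mu)$, the branch is

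$$
T=J_Ss_2\,n\,e^{-\phi(u)},\qquad \Lambda=\frac{\Delta_S}T=\ln g+u+\ln\frac{1-n}n .\tag{11}
$$

The value $u=0$ is the Néel point, near which these equations are solvable if $D\ne1$.

The second, fourth and sixth cumulants of a free spin are $(g_S^2-1)/12$, $-(g_S^4-1)/120$ and $(g_S^6-1)/252$. They give $\phi=\phi_1u+\frac12\phi_2u^2+\dots$, where

$$
\phi_1=\frac25\,\frac{g_S^2+1}{g_S^2-1}\in\Big(\frac25,\frac23\Big],\qquad \phi_2=-\frac{4+5\phi_1^2}{35}.\tag{12}
$$

Let $\zeta=(\ln T)'$, $\chi=(\ln n)'$ and $\sigma=\Lambda\zeta$. Differentiating Eq. (11), we find

$$
\chi=\zeta+\phi'=(1-n)(1+\sigma),\qquad (1-D)\zeta=v\equiv1-n-\phi'.\tag{13}
$$

Since $J_SM^2=Tnh\mu$ and $(\ln M)'=\zeta+1/(h\mu)$, the energy obeys

$$
\mathcal E'=T[K\zeta-n(1-D)]=\frac{T\,\Phi}{1-D},\qquad \Phi=Kv-n(1-D)^2,\tag{14}
$$

with $K=C+n(1-n)\Lambda^2-nh\mu$.

Denote by $\Phi_N(n)$ the value of $\Phi$ on the Néel line $u=0$. There $v=n_t-n$, with $n_t=1-\phi_1$. We call a point $n_\odot$ at which $\Phi_N$ changes sign an adiabatic tricritical point. One always exists, because $\Phi_N\to Cn_t>0$ as $n\to0$ and $\Phi_N<0$ for $n>n_t$. For $C\to\infty$ it becomes the ordinary tricritical point $n_t$. For $C\to0$, $S=\frac12$ and $g_\tau=1$ it is the microcanonical tricritical point of Barré, Mukamel and Ruffo [9].

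At $n_\odot$ we have

$$
n(1-D)=K\zeta,\qquad v=K\zeta^2/n\ge0,\qquad \zeta=v+(1-n)\sigma .\tag{15}
$$

The curvature of the branch at this point follows from

$$
\begin{aligned}
\Phi'&=K'v+Kv'-n\chi(1-D)^2+2n(1-D)D',\\
v'&=-n\chi-\phi_2,\qquad D'=-n\chi\Lambda-(1-n)\sigma,\\
K'&=n\chi(1-2n)\Lambda^2-2n(1-n)\Lambda\sigma-2n .
\end{aligned}
$$

Substituting Eq. (15), we obtain $\Phi'=-K\Omega$, where

$$
\Omega=\phi_2+2\zeta^2+(1-n)(1+\sigma)(n_t+2n_t\sigma+\sigma^2).\tag{16}
$$

Because $1-n\ge\phi_1$, for $\sigma>-\frac12$

$$
\Omega\ge\phi_2+\phi_1n_t(1+\sigma)(1+2\sigma).\tag{17}
$$

At $\sigma=0$ the right-hand side equals $(35\phi_1-40\phi_1^2-4)/35$, which is positive for every $S$. Thus $\Omega>0$ if $|\sigma|$ is small, and also if $0<D<1$, since then $\sigma>0$.

Two further quantities will be needed. The first is the slope $dT/dn=T\zeta/(n\chi)$ of the branch at $n_\odot$. Since $K(1+\sigma)=C+n\Lambda$, it equals

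$$
\Theta_*=\frac{T(1-D)}{(1-n)(C+n\Lambda)}=-\frac L{C_n}.\tag{18}
$$

The second is the degeneracy at which $D=1$ for $n=n_t$, so that the latent heat vanishes at the tricritical point:

$$
g_*=\frac{n_t}{\phi_1}\,e^{1/\phi_1}.\tag{19}
$$

For $S=2$ we have $\phi_1=13/30$, $\phi_2=-127/900$ and $g_*\approx13.1$.

## IV. Onset of self-oscillations

Consider first $\Theta=0$, which means $I=0$ or $\rho=1$. For arbitrary rates, Eqs. (5) and (7) give the classical decrease of the availability,

$$
\frac d{dt}(\mathcal E-T_L\mathcal S)=-\alpha C\frac{(T-T_L)^2}T-T_L\Sigma\le0.\tag{20}
$$

The function on the left tends to $+\infty$ as $T\to0$ or $T\to\infty$, so $T$ stays in a compact interval. By LaSalle's principle, every trajectory approaches the set $T=T_L$, $p=\pi$. *Without an absorption contrast there are no self-oscillations, whatever the interactions and the kinetics.*

The cycle in Fig. 11 of Ref. [7] was obtained from the heat equation $\dot T=-\alpha(T-T_R)-(\Delta H/C_p)\dot M$, with constant $\Delta H>0$. Averaging over a period $t_p$ gives $\langle T\rangle=T_R$. If $T$ is not constant, Jensen's inequality shows that the heat $\delta Q=\alpha C(T_R-T)\,dt$ received by the sample satisfies

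$$
\oint\frac{\delta Q}T=\alpha Ct_p\left(\langle T\rangle\langle1/T\rangle-1\right)>0.\tag{21}
$$

This contradicts the Clausius inequality.

The discrepancy can be seen in the sign of the latent heat. The stationary state inside that cycle has $S=2$, $g=15$, $J_S=112$ K, $\Delta_S=309.5$ K, $T=100$ K and $M=1.3$. Equation (10) gives $L\approx-57$ K there. Growth of $n$ and $M$ therefore releases heat, whereas $\Delta H>0$ makes it absorb heat.

Now let $\Theta$ be arbitrary, and take the two-rate kinetics with both interactions present. We linearize Eqs. (5) and (8) about an ordered stationary state in the variables $x_1=\delta n/n$, $x_2=\delta m/m$ and $x_3=\delta T/T$. Using $\delta h/h=x_1+x_2-x_3$, we find

$$
\begin{aligned}
\dot x_1&=\nu(-ax_1+Ax_2+cx_3),\\
\dot x_2&=\tilde\nu(Bx_1-bx_2-Bx_3),\\
\dot x_3+\epsilon(c\dot x_1-A\dot x_2)&=\alpha(Gx_1-x_3).
\end{aligned}\tag{22}
$$

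The coefficients are

$$
\begin{gathered}
\tilde\nu=\nu+\gamma,\qquad A=(1-n)h\mu,\qquad a=1-A-J_\tau n(1-n)/T,\\
b=1-B,\qquad c=D-A,\qquad \epsilon=\frac{n}{(1-n)C},\qquad G=\frac{\Theta n}T .
\end{gathered}
$$

The argument below depends on the inequality $G=1-T_L/T<1$, which always holds.

The characteristic determinant is linear in its last row. It therefore splits as

$$
\lambda(\lambda^2+t_1\lambda+\nu\tilde\nu Q)+\alpha(\lambda^2+t_2\lambda+\nu\tilde\nu R)=0,\tag{23}
$$

where, with $a_1=a+\epsilon c^2$, $b_1=b+\epsilon AB$ and $a_2=a-Gc$,

$$
\begin{aligned}
t_1&=\nu a_1+\tilde\nu b_1,& Q&=a_1b_1-AB(1+\epsilon c)^2,\\
t_2&=\nu a_2+\tilde\nu b,& R&=a_2b-AB(1-G).
\end{aligned}\tag{24}
$$

Put $r=ab-AB$ and $W=cb-AB$. Then $bQ=rb_1+\epsilon W^2$ and $R=r-GW$. By Eq. (10), $r=-n(1-n)bk/T$, $W=(1-n)bL/T$ and $b_1=bC_n/C$. Consequently

$$
Q=\frac{n(1-n)bC_n}{TC}\Big(\frac{L^2}{TC_n}-k\Big),\qquad R=-\frac{n(1-n)b}T\Big(k+\frac{\Theta L}T\Big).\tag{25}
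$$

Let $\alpha$ vary at fixed $T_L$ and $\Theta$, which leaves the stationary state unchanged. If $R<0$, Eq. (23) has a positive root for every $\alpha$, and if $R=0$ it has a zero root. Suppose that $R>0$. Since $G<1$, we have $a_2b>R$, and hence $t_2>\nu a_2>0$. The Routh–Hurwitz conditions reduce to $t_1+\alpha>0$ and

$$
\mathcal H(\alpha)=t_2\alpha^2+[t_1t_2+\nu\tilde\nu(Q-R)]\alpha+\nu\tilde\nu t_1Q>0.\tag{26}
$$

If $Q\ge0$, then $a_1\ge0$ and $t_1\ge\tilde\nu b$. It follows that $t_1t_2>\nu\tilde\nu a_2b>\nu\tilde\nu R$, so the state is stable for all $\alpha>0$.

If $Q<0$, the larger root $\alpha_H$ of $\mathcal H$ is real, simple and greater than $\max(0,-t_1)$. There are three cases:

- For $t_1>0$, we have $\mathcal H(0)<0$.
- For $t_1<0$, we have $\mathcal H(-t_1)=\nu\tilde\nu t_1R<0$.
- For $t_1=0$, the roots are $0$ and $\nu\tilde\nu(R-Q)/t_2>0$.

The state is then stable for $\alpha>\alpha_H$ and unstable for $\alpha<\alpha_H$. At $\alpha_H$ the eigenvalues are $-(t_1+\alpha_H)$ and $\pm i\omega$, with $\omega^2=\nu\tilde\nu R\alpha_H/(t_1+\alpha_H)$. The pair crosses the imaginary axis transversally because the root is simple. By the Hopf theorem [10], a family of periodic orbits branches off.

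The magnetization takes part in the critical mode. If $\delta M/M=x_1+x_2$ vanished in it, the second of Eqs. (22) would make $x_3/x_1$ nonreal. The sum of the first two would then force $\tilde\nu=\nu(a+A)$ and $\nu c=\tilde\nu B$. This requires $\gamma=J_\tau=0$ and gives a closed equation for $\delta M$ with growth rate $-\nu r>0$. But the only real eigenvalue is negative.

We have obtained the following criterion. *As the thermal coupling is reduced, an ordered stationary state loses stability through a Hopf bifurcation if and only if*

$$
\boxed{\ \frac{L^2}{TC_n}<k<-\frac{\Theta L}{T}\ }\tag{27}
$$

*The bifurcation occurs at the larger root of $\mathcal H$.* The rates $\nu$ and $\gamma$ affect $\alpha_H$ and $\omega$, but not the criterion. Equation (27) requires $\Theta L<0$ and $|\Theta|>|L|/C_n$. The stationary state of Ref. [7] quoted above has $k\approx-77$ K, so it does not satisfy Eq. (27) at any illumination.

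Other states of the same material satisfy it at arbitrarily small contrast. Let $J_\tau=0$. Every pair $(h,n)$ with $h>0$ and $0<n<1$ is an equilibrium state for some $\Delta_S$ and $T$. The spinodal $k=0$ is the curve $1-n=1/\psi(h)$, where $\psi>1$ because $h\,d^2\theta/dh^2>d\theta/dh$. On this curve

$$L/T=\ln[g_\tau\theta/(\psi-1)]-\psi .$$

This tends to $\ln(g/g_*)$ as $h\to0$. It tends to $-\infty$ as $h\to\infty$, where both $\ln\theta$ and $\psi$ equal $Sh+o(1)$. For $g>g_*$, therefore, $L$ changes sign on a compact segment of the spinodal.

On that segment $\partial k/\partial n\ne0$. For small $\Theta\neq0$, the equation $k=-\Theta L/(2T)$ thus defines a nearby curve on which $L$ still changes sign. This curve contains states with $\Theta L<0$ and $|L|<C|\Theta|/2$, and they satisfy Eq. (27). *For every $g>g_*$, including the case $S=2$, $g=15$ of Ref. [7], any sufficiently small nonzero contrast of either sign produces periodic orbits at a suitable crystal field.*

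## V. Stable self-oscillations of magnetization

The Hopf theorem does not say whether the periodic orbits are stable. We now construct stable ones for $J_\tau=0$ and the general kinetics (4). Fix an adiabatic tricritical point and a contrast such that

$$
\Lambda>0,\qquad D\ne1,\qquad \Omega>0,\qquad \Theta/\Theta_*>1.\tag{28}
$$

Below, $n$, $T$, $K$, $D$ and $\Omega$ in coefficients take their values at this point.

For $\alpha=0$ the energy is conserved. Linearization of Eq. (4) at fixed $\mathcal E$ gives $\delta\dot p=-\mathsf L\mathsf H\,\delta p$. Here $\mathsf L$ is the graph Laplacian with weights $w_{ll'}p_lp_{l'}$, which is positive definite on vectors of zero sum, and $\mathsf H$ is the Hessian of $-\mathcal S$. In a paramagnetic state,

$$
\langle\delta p,\mathsf H\delta p\rangle=\sum_l\frac{\delta p_l^2}{p_l}-\frac{J_S}T\delta M^2+\frac{\Lambda^2}C\delta n^2.\tag{29}
$$

The Cauchy–Schwarz inequality gives $\delta M^2\le ns_2\sum_l\delta p_l^2/p_l$. On the Néel line the form (29) is therefore nonnegative, and its only null direction is $e_s=sp_s$, $e_{LS}=0$.

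The matrix $\mathsf{LH}$ is similar to $\mathsf L^{1/2}\mathsf H\mathsf L^{1/2}$. Thus one eigenvalue of the linearization vanishes and the others are negative. To first order, the critical eigenvalue is $\nu_*(J_Ss_2n/T-1)$, with $\nu_*=ns_2/\langle e,\mathsf L^{-1}e\rangle>0$. For the two-rate kinetics, $\nu_*=\nu+\gamma$. On the paramagnetic branch $d\ln n=D\,d\ln T$ and $d\mathcal E=K\,dT$, so the derivative of this eigenvalue with respect to $\mathcal E$ is $\nu_*(D-1)/(KT)$.

We apply the center manifold theorem [11] with parameters $\Delta_S$, $T_L$ and $\alpha$, at the tricritical point with $\alpha=0$ and $T_L=T-\Theta n$. It gives a locally attracting invariant surface with coordinates $M$ and $\mathcal E$. The surface has any prescribed finite smoothness, respects spin reversal, and contains all nearby stationary states.

Let $n_N$ and $\mathcal E_N$ refer to the Néel point at the current $\Delta_S$, and put $Y=M^2/(2s_2n_N^2)$. Smooth even functions of $M$ are smooth functions of $Y$ [12]. The motion on the surface therefore has the form

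$$
\dot Y=Y\,U(Y,\mathcal E),\qquad \dot{\mathcal E}=\alpha C\,V(Y,\mathcal E),\qquad V=T_L+\Theta n-T.\tag{30}
$$

For $\alpha=0$ the zero set of $U$ is the ordered equilibrium branch $\mathcal E=\mathcal E_{eq}(Y)$, on which $Y=u+O(u^2)$. Hence $U=U_1\,[\mathcal E-\mathcal E_{eq}(Y)]+O(\alpha)$, where $U_1=2\nu_*(D-1)/(KT)$ at the tricritical point.

Define $\eta=\Phi_N/(K\Omega)$. Since $D\ne1$, the spin gap moves the Néel point through $n_\odot$, and $\eta$ takes all small positive values. By Eqs. (14) and (16), for $Y=O(\eta)$,

$$
\mathcal E_{eq}(Y)-\mathcal E_N=\frac{KT\Omega}{1-D}\Big(\eta Y-\frac{Y^2}2\Big)+o(\eta^2).
$$

Fix $y_0\in(0,1)$, and choose $T_L$ so that the equilibrium state with $Y=\eta y_0$ is stationary. At the tricritical point $\mathcal E'=0$, so $\partial V/\partial Y$ equals the derivative along the branch:

$$\partial V/\partial Y=\Theta n\chi-T\zeta=T\zeta\,(\Theta/\Theta_*-1).$$

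Introduce the scaled variables

$$
Y=\eta y,\qquad \frac{D-1}{KT}(\mathcal E-\mathcal E_N)=\frac{\Omega\eta^2}2(\xi-1),\qquad \tilde t=\nu_*\Omega\eta^2t,
$$

and choose $\alpha\propto\eta^3$ so that

$$
\varkappa=\frac{2\alpha C(n_t-n)}{\nu_*K\Omega^2\eta^3}\Big(\frac\Theta{\Theta_*}-1\Big)>0\tag{31}
$$

stays fixed. We have used $(1-D)\zeta=n_t-n$, which is positive by Eq. (15). As $\eta\to0$, Eqs. (30) converge in $C^1$ on compact sets to the Liénard system

$$
\frac{dy}{d\tilde t}=y(\xi-z),\qquad \frac{d\xi}{d\tilde t}=\varkappa(y_0-y),\qquad z=(y-1)^2 .\tag{32}
$$

Let us show that Eqs. (32) have a limit cycle in the half-plane $y>0$. The only stationary point has trace $2y_0(1-y_0)>0$ and determinant $\varkappa y_0>0$, so it repels. The signs of the right-hand sides make every other trajectory wind around it, meeting the curves $y=y_0$ and $\xi=z$ in turn. The function

$$P=\tfrac12(\xi-1)^2+\varkappa(y-y_0\ln y)$$

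obeys $dP=y(y-2)\,d\xi$, so it grows only in the strip $y_0<y<2$.

Follow one turn starting from $y=y_0$, $\xi=\xi_1\gg1$. Since $|d\xi/d\ln y|=\varkappa|y-y_0|/|\xi-z|$, each crossing of the strip changes $\xi$, and hence $P$, by an amount bounded independently of $\xi_1$. (On the way back $\xi<z\le1$, and $|\xi-z|\ge1$ once $\xi\le-1$.) Between the two crossings, the trajectory enters $y>3$ with $\xi=\xi_1-o(1)$ and leaves it with $\xi\le4$. This lowers $P$ by at least $3(\xi_1-5)$. Large orbits therefore spiral inward, and the Poincaré–Bendixson theorem gives a cycle.

We next show that every cycle is hyperbolic and attracting, using a standard comparison of arcs for Liénard equations (see Coppel [13]). In the coordinates $(\ln y,\xi)$ the divergence is $-2y(y-1)$. We must therefore prove that

$$\oint2y(y-1)\,d\tilde t=\oint \frac{dz}{\xi-z}>0 .$$

The identity $(\xi-z)\,d\xi=\varkappa(y_0-y)\,d\ln y$ gives $\oint z\,d\xi=0$. By Green's theorem the cycle must cross the line $y=1$, which cuts it into a right arc ($+$) and a left arc ($-$). In the $(z,\xi)$ plane the two arcs have common endpoints on the axis $z=0$, and they enclose equal areas with it.

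Each arc consists of an upper and a lower branch, which meet at a vertex $\xi=z=z_\pm$. On either branch, $q=|\xi-z|$ satisfies

$$
\frac{dq_\pm}{dz}=\iota-\frac{F_\pm(z)}{q_\pm},\qquad F_\pm=\frac\varkappa2\Big(\frac{y_0}y+\frac{1-y_0}{y-1}\Big)\Big|_{y=1\pm\sqrt z},\tag{33}
$$

where $\iota=-1$ on the upper branch and $\iota=1$ on the lower one. The function $F_+$ is positive and decreasing, and

$$F_+-F_-=\frac{\varkappa\,(z_*-z)}{\sqrt z\,(1-z)},\qquad z_*=1-y_0 .$$

Two comparison rules follow.

(i) For $0<z\le z_*$ we have $q_+<q_-$ wherever both are defined. Indeed, the difference starts from zero and obeys a linear equation. Its source $-(F_+-F_-)/q_+$ is negative, and its coefficient $F_-/(q_+q_-)$ is integrable at $z=0$.

(ii) Suppose two solutions of equations of the form (33) have vertices $z_1\le z_2$, and $0<F_1<F_2$ on an interval $(z_0,z_1]$. Then $q_1<q_2$ on $(z_0,z_1)$. This holds near $z_1$, because $q_1^2\simeq2F_1(z_1)(z_1-z)$ there, and likewise for $q_2$ if the vertices coincide. It cannot fail at smaller $z$, because $d(q_1-q_2)/dz>0$ wherever $q_1=q_2$.

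If $z_+\le z_-$, these rules would place the right arc strictly inside the left one, contradicting the equality of areas. Hence $\varrho=z_+/z_->1$, and rule (i) then forces $z_->z_*$.

The rescaled arc $\bar q(z)=q_+(\varrho z)/\varrho$ has its vertex at $z_-$. It satisfies Eq. (33) with $\bar F=F_+(\varrho z)/\varrho<F_+(z)$. On $(0,z_*]$, rules (ii) and (i) give $\bar q<q_+<q_-$. On $(z_*,z_-)$ we have $\bar F<F_+<F_-$, so rule (ii) again gives $\bar q<q_-$. The integral $\int dz/q$ is unchanged by the rescaling, and therefore

$$
\oint\frac{dz}{\xi-z}=\sum_{\text{branches}}\int_0^{z_-}\Big(\frac1{\bar q}-\frac1{q_-}\Big)dz>0 .
$$

All cycles surround the same stationary point, and two attracting cycles cannot be adjacent. The cycle is thus unique. Denote it by $y_c(\tilde t)$ and its period by $\tilde t_p$. Since $z_\pm>z_*$, it extends beyond $y=1\pm\sqrt{1-y_0}$ on both sides.

A hyperbolic cycle survives $C^1$-small perturbations, and the center manifold is attracting. This completes the proof of the following result. *Under conditions (28), for any rates in Eq. (4), any $y_0\in(0,1)$, any $\varkappa>0$ and all sufficiently small $\eta>0$, Eqs. (4) and (5) have a hyperbolic, stable limit cycle with*

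$$
M^2=2s_2n_\odot^2\,\eta\,[y_c(\tilde t)+o(1)],\qquad t_p\simeq\frac{\tilde t_p}{\nu_*\Omega\eta^2},\qquad \frac{M_{\max}}{M_{\min}}>\frac{1+\sqrt{1-y_0}}{\sqrt{y_0}} .\tag{34}
$$

The relative modulation is unbounded as $y_0\to0$. By hyperbolicity, the cycle persists under small changes of all parameters, including a small $J_\tau$. The threshold $\Theta_*$ is sharp for Eqs. (32): if $\Theta/\Theta_*<1$, then $\varkappa<0$, the only stationary point is a saddle, and no cycle exists.

As an example, take the parameters of Ref. [7]: $S=2$, $g=15$ and $J_S=112$ K. At $n=n_t=17/30$ we have $D\approx1.057$, so $\Phi_N<0$. At $n=n_t-0.002$ we have $\Lambda\approx2.448$ and $D\approx1.066$, so $\Phi_N/n>0.0052-0.0044>0$ for every $C>0$. An adiabatic tricritical point lies between these values, at $T\approx127$ K and $\Delta_S\approx309.7$ K.

At this point $|\sigma|<(D-1)/D<0.062$, and Eq. (17) gives $\Omega>0.06$. Stable self-oscillations thus exist for every heat capacity when $\rho<1$ and $|\Theta|>|\Theta_*|$, where

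$$|\Theta_*|\approx\frac{(17\text{–}19)\ \text{K}}{C+1.38}.$$

For $C=15$ this is about 1 K. With $\rho=0.5$ it corresponds to an overheating $I/\alpha$ of about 2 K.

Finally, let $S$ and $C$ be arbitrary and let $g$ approach $g_*$. At $g=g_*$, the point $n_t$ is a simple zero of $\Phi_N$, with derivative $-K$. For nearby $g$ this zero moves by $O[\ln^2(g/g_*)]$. Hence $D-1\simeq\phi_1\ln(g/g_*)$ and $\sigma\to0$, so that $\Lambda>0$, $\Omega>0$ and

$$
\Theta_*\simeq-\frac{T\,\ln(g/g_*)}{C+n_t/\phi_1}.\tag{35}
$$

Given any $\Theta\ne0$, conditions (28) therefore hold on an interval of $g$ adjacent to $g_*$. This interval lies above $g_*$ for $\rho<1$ and below it for $\rho>1$. *For every spin, heat capacity and detailed-balance kinetics, stable self-oscillations of magnetization exist at arbitrarily small overheating $I/\alpha>0$, provided that $\rho\ne1$.*

## VI. Discussion and conclusions

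The exchange interaction can sustain self-oscillations of magnetization without elastic cooperativity, as proposed in Ref. [7]. The free energy, however, has to come from the radiation. Latent heat opposes the oscillations in both inequalities of Eq. (27). The state must lie inside the adiabatic spinodal, which is a stronger requirement than isothermal instability. The contrast must also exceed $|L|/C_n$, the adiabatic temperature change per unit change of the HS population.

In an SC antiferromagnet the crystal-field and exchange contributions to $L=T(\Lambda-\psi)$ have opposite signs and can cancel. This cancellation is why the threshold can be made arbitrarily small. For $3d^6$ ions it occurs at the tricritical point when $g\approx13.1$, close to the bare degeneracy ratio of 15.

The results have definite limits. Like Refs. [3,7], they concern a spatially uniform mean-field sample, and a large crystal in a state with $k>0$ may instead break up into domains. The criterion (27) holds throughout the ordered phase, but stability of the cycles is proved only near the tricritical point. There the magnetization is small, and we have not estimated the admissible size of $\eta$. All numerical values above are evaluations of the closed formulas, and no simulations were used.
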